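\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\SYT}{\operatorname{SYT}}
\newcommand{\eps}{\varepsilon}

\title{Schubert intersections without real points and static output feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schubert intersections for flags osculating at real points are entirely real, and their points are labelled by standard tableaux. We study the opposite extreme for the Grassmannian of lines. Using the binary digits of exponents, we deform the Wronskian to a determinant whose Schubert intersections have no real points, whenever the number of complex points is even. This settles the generic real static output feedback problem for systems with two inputs or two outputs. With \(m\) inputs, two outputs and \(2m\) states, the generic system is stabilisable if and only if it is pole assignable, if and only if \(m+1\) is a power of two. We also show that every number of real solutions allowed by parity occurs in Schubert's problem of lines meeting \(2m\) subspaces of codimension two.
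\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:introduction}

An intersection of Schubert varieties defined by real flags is stable under complex conjugation. How many of its points can be real? This question goes back to Fulton \cite{Fu}. The basic example in the Grassmannian \(\Gr(r,d)\) is
\begin{equation}
\label{eq:intersection}
\Omega(\square,\Ff^{(1)})\cap\cdots\cap\Omega(\square,\Ff^{(n)})\cap\Omega(\mu^{\mathtt c},\Ff^{(\infty)}),
\end{equation}
where \(\mu\) is a partition of \(n\) and \(\mu^{\mathtt c}\) is its complement in the \(r\times(d-r)\) rectangle. For generic flags this has \(\#\SYT(\mu)\) points, where \(\SYT(\mu)\) is the set of standard tableaux of shape \(\mu\).

The largest possible answer is well understood. If the flags osculate a rational normal curve at distinct real points, then \eqref{eq:intersection} is transverse and all its points are real. This was proved by Eremenko and Gabrielov \cite{EG1} for \(r=2\), and by Mukhin, Tarasov and Varchenko \cite{MTV} in general; see also \cite{LP,KP}. The points then have a natural labelling by \(\SYT(\mu)\). White \cite{Wh} showed that the labellings coming from the Bethe algebra and from Speyer's compactification \cite{Sp} are the same. This paper concerns the smallest possible answer, which is the one that matters in control theory.

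\subsection{Real points of Schubert intersections}
\label{sec:intro-real}

If \(\#\SYT(\mu)\) is odd then there is always a real point. One would like to know whether parity is the only obstruction. Among osculating flags it is not. For odd \(m\) the real Wronski map of \(\Gr(2,m+2)\) has nonzero degree \cite{EG2}, so real solutions survive even when the points of osculation move off the real line in conjugate pairs. We show that this obstruction disappears for other flags. Write \(C_m=\frac1{m+1}\binom{2m}{m}\) for the Catalan number.

\begin{Theorem}
\label{thm:count}
Let \(r=2\).
\begin{enumerate}
\item There are real flags for which \eqref{eq:intersection} is transverse and has no real points if and only if \(\#\SYT(\mu)\) is even.
\item Let \(d=m+2\) and \(\mu=(m,m)\). There are real flags for which \eqref{eq:intersection} is transverse and has exactly \(c\) real points if and only if \(0\le c\le C_m\) and \(c\equiv C_m \pmod 2\).
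\end{enumerate}
\end{Theorem}

Part (2) counts the real lines in \(\PP^{m+1}\) that meet \(2m\) real linear subspaces of codimension two. The value \(c=C_m\) was first obtained by Sottile \cite{So}.

\subsection{Output feedback}
\label{sec:intro-feedback}

A real linear \emph{system} with \(n\) states, \(m\) inputs and \(p\) outputs is a triple of real matrices \((F,G,H)\) of sizes \(n\times n\), \(n\times m\) and \(p\times n\). A \emph{static output feedback} is a real \(m\times p\) matrix \(K\), and it replaces \(F\) by \(F+GKH\). The system is \emph{pole assignable} if every real monic polynomial of degree \(n\) is the characteristic polynomial of some \(F+GKH\). It is \emph{stabilisable} if some \(F+GKH\) has all its eigenvalues in the open left half-plane. It is a classical problem to decide for which \((m,p,n)\) the generic system has these properties; see the survey \cite{RW}.

If \(n>mp\) then it has neither \cite{WH,BA}. If \(n<mp\) then it has both, by a theorem of Wang \cite{Wa}. In the critical case \(n=mp\), assigning the poles is a Schubert problem of the form \eqref{eq:intersection} in \(\Gr(p,m+p)\). Brockett and Byrnes \cite{BB} deduced that the generic system is pole assignable when the degree of this Grassmannian is odd.

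When the degree is even one expects the answer to be negative. For pole assignability this was proved by Willems and Hesselink \cite{WH} for \((m,p)=(2,2)\), by Rosenthal and Sottile \cite{RS} for \((4,2)\), and by Eremenko and Gabrielov \cite{EG3,EG4} whenever \(m\) and \(p\) are both even. The last of these results uses the Wronskian, which by \cite{EG2} cannot give a counterexample when \(m+p\) is odd. As far as we know, no case with \(m+p\) odd and even degree has been decided, the smallest being \((5,2)\). Our main theorem decides every case with two inputs or two outputs, for both properties.

\begin{Theorem}
\label{thm:feedback}
Suppose \(\min(m,p)=2\). The following are equivalent.
\begin{enumerate}
\item The pole assignable systems contain a nonempty Zariski open set.
\item The stabilisable systems are dense in the Euclidean topology.
\item Either \(n<mp\), or \(n=mp\) and \(\max(m,p)+1\) is a power of two.
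\end{enumerate}
\end{Theorem}

The new assertion is that, when \(n=mp\) and \(\max(m,p)+1\) is not a power of two, there is a nonempty open set of systems which no real static feedback stabilises. This does not follow from Theorem~\ref{thm:count}, because the subspaces that come from a system must all lie on one rational curve of degree \(mp\) in the Grassmannian.

\begin{Remark}
\label{rem:higher-rank}
We only treat planes. We make no claim about \(\min(m,p)\ge3\), where we do not know the answer beyond the results quoted above.
\end{Remark}

\subsection{An explicit construction}
\label{sec:intro-construction}

Both theorems come from one formula. For \(\eps>0\) define a linear operator \(L=L_\eps\) on \(\RR[u]\) by
\begin{equation}
\label{eq:L}
L u^k=\sum_j \eps^j\,u^{\,k-2(k \bmod 2^j)},
\end{equation}
where the sum is over those \(j\) for which \(2^j\) occurs in the binary expansion of \(k\). Set
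\[ \Wr_L(f,g)=\frac{f\,Lg-g\,Lf}{u}. \]
Using the Euler operator \(u\,\partial_u\) in place of \(L\) would give the usual Wronskian.

\begin{Theorem}
\label{thm:gap}
Suppose \(2^{e-1}<m+1<2^e\) for an integer \(e\), and let \(\eps>0\) be sufficiently small. Then for all linearly independent \(f,g\in\RR[u]\) of degree at most \(m+1\), the polynomial \(\Wr_L(f,g)\) is nonzero, has degree at most \(2m\), and has no term in \(u^{2^e-1}\).
\end{Theorem}

Since \(2^e-1<2m\), such a polynomial never has \(2m\) positive roots. So for \emph{every} choice of \(0<z_1<\cdots<z_{2m}\), the equations \(\Wr_L(f,g)(z_i)=0\) have no real solution in \(\Gr(2,m+2)\). For the usual Wronskian all solutions of these equations are real.

\subsection{Method of proof}
\label{sec:method}

We sort the coefficients of \(f\,Lg-g\,Lf\) by the power of two dividing the exponent. To leading order in \(\eps\), the coefficients at odd exponents vanish exactly when \(f/g\) is a function of \(u^2\). Given this, the coefficients at exponents \(2\bmod 4\) combine into a polynomial with two factors. The first is a sum of squares on the imaginary axis, and the second vanishes exactly when \(f/g\) is a function of \(u^4\). Continuing in this way, a real solution must have \(f/g\) constant. If there is a carry in the binary addition of the degrees of \(f\) and \(g\), then some coefficient is never used. This happens precisely when \(\#\SYT(\mu)\) is even.

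Combining polynomial multiplication with a positive definite form is a classical way to build nonsingular bilinear maps, and savings governed by binary digits are familiar from Milgram's immersions of projective spaces \cite{Mi}. The forms in Section~\ref{sec:forms} belong to that tradition. The new point is that they can all be packed into the coefficients of a single \(2\times2\) determinant, of exactly the degree that the feedback problem requires.

\subsection{Structure of paper}
\label{sec:structure}

Section~\ref{sec:schubert} fixes notation and attaches a family of Schubert conditions to an operator. Section~\ref{sec:binary} studies the operator \eqref{eq:L}, and proves Theorem~\ref{thm:gap} and Theorem~\ref{thm:count}(1). In Section~\ref{sec:feedback} we turn the operator into a linear system and prove Theorem~\ref{thm:feedback}. The intermediate values in Theorem~\ref{thm:count}(2) are obtained in Section~\ref{sec:counting}.

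\section{Schubert intersections}
\label{sec:schubert}

In this section we describe the intersections \eqref{eq:intersection} for \(r=2\) in terms of polynomials, and read off the parity of their degree from binary expansions.

\subsection{Preliminaries}
\label{sec:preliminaries}

Let \(V=\CC_{<d}[u]\) be the space of polynomials of degree less than \(d\), with its usual real structure, and let \(\Gr(2,d)\) be the variety of planes in \(V\). Fix a partition \(\mu=(\mu_1,\mu_2)\) of \(n\) with \(\mu_1\le d-2\), and set
\[ a=\mu_1+1,\qquad b=\mu_2,\qquad\text{so that}\quad n=a+b-1. \]
We take \(\Ff^{(\infty)}\) to be the flag given by degree. Then \(\Omega_\mu=\Omega(\mu^{\mathtt c},\Ff^{(\infty)})\) is the closed subvariety of planes having a basis \(f,g\) with \(\deg f\le a\) and \(\deg g\le b\). A real point has a real basis of this form. If \(d=m+2\) and \(\mu=(m,m)\), then \(\Omega_\mu\) is the whole Grassmannian.

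\subsection{Intersections}
\label{sec:intersections}

The divisor \(\Omega(\square,\Ff)\) depends only on the member \(E\) of \(\Ff\) of codimension two. It consists of the planes \(X\) with \(X\cap E\ne0\), and it is cut out by a linear form on \(\bigwedge^2V\). For a tuple \(E_\bullet=(E_1,\ldots,E_n)\) of subspaces of codimension two, put
\[ \Omega(E_\bullet)_\mu=\{X\in\Omega_\mu \mid X\cap E_i\neq0\text{ for all }i\}. \]
By Kleiman's transversality theorem and the Pieri rule, this is a transverse intersection with \(\#\SYT(\mu)\) points for all \(E_\bullet\) in a nonempty Zariski open set. The real tuples in that set are dense among all real tuples.

\begin{Lemma}
\label{lem:open}
Consider a finite system of real linear forms on \(\bigwedge^2V\).
\begin{enumerate}
\item If it has no real zero on \(\Omega_\mu\), then neither does any nearby real system.
\item Suppose it consists of \(2(d-2)\) forms and all its real zeros on \(\Gr(2,d)\) are simple. Then the same holds for any nearby real system, and the number of real zeros is unchanged.
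\end{enumerate}
\end{Lemma}

\begin{proof}
The real loci of \(\Omega_\mu\) and \(\Gr(2,d)\) are compact. This gives (1), and together with the implicit function theorem it gives (2).
\end{proof}

\subsection{The Wronskian of an operator}
\label{sec:wronskian}

Call a linear map \(L\colon\RR[u]\to u\RR[u]\) \emph{admissible} if \(Lu=u\) and \(\deg Lf\le\deg f\) for all \(f\). In particular \(L1=0\). We extend \(L\) to \(\CC[u]\) and write
\[ D_L(f,g)=f\,Lg-g\,Lf,\qquad \Wr_L(f,g)=u^{-1}D_L(f,g). \]
These are alternating and bilinear. For a plane \(X\) they therefore define polynomials \(D_L(X)\) and \(\Wr_L(X)\) up to a nonzero scalar. For \(z\in\CC\) let
\[ E_L(z)=\{f\in V\mid f(z)=(u^{-1}Lf)(z)=0\}. \]

\begin{Lemma}
\label{lem:wronskian}
Let \(L\) be admissible.
\begin{enumerate}
\item The subspace \(E_L(z)\) has codimension two, and it is real if \(z\) is real.
\item We have \(X\cap E_L(z)\ne0\) if and only if \(\Wr_L(X)(z)=0\).
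\item If \(X\in\Omega_\mu\) then \(\deg\Wr_L(X)\le n\).
\end{enumerate}
\end{Lemma}

\begin{proof}
The two functionals defining \(E_L(z)\) take the values \((1,0)\) on \(1\) and \((z,1)\) on \(u\), so they are independent. Their determinant on a basis of \(X\) is \(\Wr_L(X)(z)\). Finally \(\deg D_L(f,g)\le\deg f+\deg g\le a+b\).
\end{proof}

Thus for distinct \(z_1,\ldots,z_n\), a plane \(X\in\Omega_\mu\) meets every \(E_L(z_i)\) exactly when \(\Wr_L(X)\) is a scalar multiple, possibly zero, of \(\prod_i(u-z_i)\).

\subsection{Standard tableaux and carries}
\label{sec:tableaux}

Write a positive integer as \(k=2^jt\) with \(t\) odd. We call \(j\) the \emph{level} of \(k\), and say that \(k\) is \emph{active} if
\[ t\le\lfloor a/2^j\rfloor+\lfloor b/2^j\rfloor. \]
Every active \(k\) is at most \(a+b\).

\begin{Lemma}
\label{lem:carry}
The number \(\#\SYT(\mu)\) is even if and only if there is a carry when \(a\) and \(b\) are added in base two. In that case some \(k\) with \(1\le k\le a+b\) is not active.
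\end{Lemma}

\begin{proof}
We have
\[ \#\SYT(\mu)=\binom nb-\binom n{b-1}\equiv\binom{a+b}{b}\pmod 2, \]
so the first claim is Kummer's theorem. Let \(j\) be the highest position that receives a carry. No carry leaves this position, so the \(j\)th digits of \(a\) and \(b\) are both zero. Hence \(\lfloor a/2^j\rfloor+\lfloor b/2^j\rfloor\) is even. The number \(t=\lfloor(a+b)/2^j\rfloor\) exceeds this sum by one, so it is odd. Then \(k=2^jt\le a+b\) is not active.
\end{proof}

Taking \(a=m+1\) and \(b=m\), we recover the fact that \(C_m\) is odd exactly when \(m+1\) is a power of two.

\section{The binary operator}
\label{sec:binary}

We now study the operator \eqref{eq:L}. We first isolate the leading terms in \(\eps\) of the coefficients of \(D_L\), and then show that they have no common real zero.

\subsection{The forms \(Q_j\)}
\label{sec:forms}

Fix \(j\ge0\) and write \(w=u^{2^j}\). Every polynomial has a unique expansion
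\[ f(u)=\sum_{c=0}^{2^j-1}u^c f^{(c)}(w), \]
and \(\deg f^{(c)}\le\lfloor\deg f/2^j\rfloor\). For a polynomial \(h(w)\), let \(h_+\) and \(h_-\) be its even and odd parts. Define
\begin{equation}
\label{eq:Q}
\begin{split}
Q_j(f,g)&=\sum_{c}\left(f^{(c)}_+g^{(c)}_--g^{(c)}_+f^{(c)}_-\right)\\
&=\frac12\sum_c\left(f^{(c)}(-w)\,g^{(c)}(w)-f^{(c)}(w)\,g^{(c)}(-w)\right).
\end{split}
\end{equation}
This is an odd polynomial in \(w\), and it is alternating and bilinear in \(f\) and \(g\). For \(k=2^jt\) with \(t\) odd, let \(q_k(f,g)\) be the coefficient of \(w^t\) in \(Q_j(f,g)\). The bound on \(\deg f^{(c)}\) shows that
\begin{equation}
\label{eq:inactive}
q_k\text{ vanishes on }\Omega_\mu\text{ unless }k\text{ is active.}
\end{equation}

Next define operators \(L_j\) by
\[ L_jf=\sum_{c=0}^{2^j-1}u^{-c}f^{(c)}_-(w). \]
For \(0\le c<2^j\), the operator \(L_j\) sends \(u^{2^jt+c}\) to \(u^{2^jt-c}\) when \(t\) is odd, and to zero when \(t\) is even. So the operator in \eqref{eq:L} is
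\[ L_\eps=\sum_{j\ge0}\eps^jL_j. \]
Each \(L_j\) takes values in \(u\RR[u]\), does not raise degrees, and kills the polynomials of degree less than \(2^j\). Hence \(L_\eps\) is well defined and admissible. For \(k\ge1\), the coefficient of \(u^k\) in \(L_\eps u^k\) is \(\eps^j\), where \(j\) is the level of \(k\).

We write \([u^k]h\) for the coefficient of \(u^k\) in \(h\), and define \(D_{L_j}\) by the same formula as \(D_L\).

\begin{Lemma}
\label{lem:coefficients}
If \(k\) has level \(j\), then
\[ [u^k]D_{L_\eps}(f,g)=\eps^j\,q_k(f,g)+\sum_{i>j}\eps^i\,[u^k]D_{L_i}(f,g). \]
\end{Lemma}

\begin{proof}
Fix \(i\) and expand \(f\) and \(g\) with respect to \(w=u^{2^i}\). Then
\[ D_{L_i}(f,g)=\sum_{c,c'}u^{c-c'}\left(f^{(c)}g^{(c')}_--g^{(c)}f^{(c')}_-\right)(w). \]
Since \(|c-c'|<2^i\), the terms whose exponent is divisible by \(2^i\) are exactly those with \(c=c'\). In their sum the products \(f^{(c)}_-g^{(c)}_-\) cancel, leaving \(Q_i(f,g)(w)\). Thus for \(i\le j\), the number \([u^k]D_{L_i}(f,g)\) is the coefficient of \(w^{k/2^i}\) in \(Q_i(f,g)\). For \(i=j\) this is \(q_k(f,g)\). For \(i<j\) it is zero, because \(k/2^i\) is even and \(Q_i\) is odd.
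\end{proof}

\subsection{Positivity}
\label{sec:positivity}

The next proposition is where the real numbers play their part.

\begin{Proposition}
\label{prp:tower}
Let \(f,g\in\RR[u]\) with \(g\ne0\). If \(Q_i(f,g)=0\) for all \(i<j\), then \(f/g\in\RR(u^{2^j})\). If \(Q_i(f,g)=0\) for all \(i\), then \(f/g\) is constant.
\end{Proposition}

\begin{proof}
We use induction on \(j\), the case \(j=0\) being empty. Suppose that \(f=R(w)g\), where \(w=u^{2^j}\) and \(R\in\RR(w)\), and that \(Q_j(f,g)=0\). The powers \(1,u,\ldots,u^{2^j-1}\) are a basis of \(\RR(u)\) over \(\RR(w)\), so \(f^{(c)}=R\,g^{(c)}\) for every \(c\). By \eqref{eq:Q},
\[ 0=2Q_j(f,g)=\bigl(R(-w)-R(w)\bigr)\sum_c g^{(c)}(w)\,g^{(c)}(-w). \]
The polynomials \(g^{(c)}\) are real, so for purely imaginary \(w\) the sum on the right equals \(\sum_c|g^{(c)}(w)|^2\). As \(g\ne0\), it is not the zero polynomial. Therefore \(R\) is even, which says that \(f/g\in\RR(u^{2^{j+1}})\).

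The last claim follows because a nonconstant element of \(\RR(u^{2^j})\) has degree at least \(2^j\).
\end{proof}

\begin{Proposition}
\label{prp:active}
There is an \(\eps_0>0\), depending on \(\mu\), with the following property. If \(0<\eps<\eps_0\) and \(X\) is a real point of \(\Omega_\mu\), then \([u^k]D_{L_\eps}(X)\ne0\) for some active \(k\).
\end{Proposition}

\begin{proof}
For each active \(k\), of level \(j\), consider the linear form \(\eps^{-j}[u^k]D_{L_\eps}\) on \(\bigwedge^2V\). By Lemma~\ref{lem:coefficients} it is a polynomial in \(\eps\), and its value at \(\eps=0\) is \(q_k\). By Lemma~\ref{lem:open}(1) it is enough to show that the active \(q_k\) have no common real zero on \(\Omega_\mu\).

Suppose \(X\) is such a zero, with real basis \(f,g\). By \eqref{eq:inactive} all the \(q_k\) vanish at \(X\). The polynomials \(Q_j(f,g)\) are odd, so they are all zero. By Proposition~\ref{prp:tower}, \(f\) and \(g\) are proportional, which is a contradiction.
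\end{proof}

\subsection{Intersections with no real points}
\label{sec:no-real}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Take \(d=m+2\) and \(\mu=(m,m)\), so that \(a=m+1\) and \(b=m\). The polynomial \(\Wr_L(f,g)\) is nonzero by Proposition~\ref{prp:active}, and it has degree at most \(2m\) by Lemma~\ref{lem:wronskian}. Since \(a,b<2^e\), the exponent \(k=2^e\) is not active, and so \(q_k=0\) by \eqref{eq:inactive}. Also \(L_i\) vanishes on \(V\) for \(i>e\). Lemma~\ref{lem:coefficients} now gives \([u^{2^e}]D_L(f,g)=0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}(1)]
If \(\#\SYT(\mu)\) is odd, then complex conjugation has a fixed point on any transverse intersection defined by real flags.

Suppose that \(\#\SYT(\mu)\) is even. By Lemma~\ref{lem:carry} there is a \(k\) with \(1\le k\le n+1\) which is not active. Let \(L=L_\eps\) with \(0<\eps<\eps_0\). By Proposition~\ref{prp:active}, \(X\mapsto\Wr_L(X)\) is a well defined continuous map from the real locus of \(\Omega_\mu\) to \(\PP(\RR_{\le n}[u])\), and its image does not contain \(u^{k-1}\). The image is compact, so it misses a neighbourhood of \(u^{k-1}\). For small \(\delta>0\) this neighbourhood contains
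\begin{equation}
\label{eq:target}
\prod_{i=1}^{k-1}(u-\delta i)\prod_{i=k}^{n}(1-\delta u/i),
\end{equation}
which has \(n\) distinct real roots \(z_1,\ldots,z_n\). Put \(E_i=E_L(z_i)\). By Lemma~\ref{lem:wronskian}, \(\Omega(E_\bullet)_\mu\) has no real points. By Lemma~\ref{lem:open}(1) this remains true after a small real perturbation of \(E_\bullet\), which we may choose so that the intersection is transverse.
\end{proof}

\subsection{Examples}
\label{sec:examples}

\begin{Example}
\label{exm:two}
Let \(m=2\). Then \(L1=0\), \(Lu=u\), \(Lu^2=\eps u^2\) and \(Lu^3=u^3+\eps u\). Write \(\Delta_{ij}\) for the Pl\"ucker coordinates with respect to \(1,u,u^2,u^3\). We find
\begin{align*}
\Wr_L={}&(\Delta_{01}+\eps\Delta_{03})+\eps(\Delta_{02}+\Delta_{13})\,u\\
&+\bigl(\Delta_{03}-(1-\eps)\Delta_{12}+\eps\Delta_{23}\bigr)u^2+(1-\eps)\Delta_{23}\,u^4 .
\end{align*}
There is no term in \(u^3\). Let \(0<\eps<1\). If \(\Wr_L\) vanishes, then the Pl\"ucker relation becomes \(\Delta_{02}^2+(1-\eps)\Delta_{12}^2=0\). Over \(\RR\) this forces every \(\Delta_{ij}\) to be zero.
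\end{Example}

\begin{Example}
\label{exm:five}
Let \(m=5\), so that there are \(C_5=42\) complex solutions. In addition to the values above we have
\[ Lu^4=\eps^2u^4,\qquad Lu^5=u^5+\eps^2u^3,\qquad Lu^6=\eps u^6+\eps^2u^2. \]
There are six active exponents of level \(0\), three of level \(1\) and one of level \(2\). The only exponent in \(\{1,\ldots,11\}\) which is not active is \(8\). Accordingly \(\Wr_L\) has no term in \(u^7\).
\end{Example}

\section{Output feedback}
\label{sec:feedback}

In this section we realise \(\Wr_L\) as the closed loop polynomial of a system, and deduce Theorem~\ref{thm:feedback}. Replacing \((F,G,H)\) by \((F^T,H^T,G^T)\) exchanges \(m\) and \(p\) and preserves both pole assignability and stabilisability. We therefore assume that \(p=2\) and \(m\ge2\).

\subsection{The closed loop polynomial}
\label{sec:closed-loop}

The passage from feedback matrices to the Grassmannian is standard \cite{BB}, and we recall what we need. Let \(\Sigma=(F,G,H)\) be a system with \(n\) states. Let \(Y\) be a real \((2+m)\times2\) matrix, with top \(2\times2\) block \(Y_1\) and bottom \(m\times2\) block \(Y_2\). Put
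\[ \chi_\Sigma(Y)=\det\begin{pmatrix}sI-F&-GY_2\\-H&Y_1\end{pmatrix}\in\RR_{\le n}[s]. \]
This is alternating and bilinear in the two columns of \(Y\), and polynomial in \(\Sigma\). If \(Y_1=I\) and \(Y_2=K\), then \(\chi_\Sigma(Y)=\det(sI-F-GKH)\).

Say that \(\Sigma\) is \emph{strongly unstable} if, for every real \(Y\) of rank two, the polynomial \(\chi_\Sigma(Y)\) is nonzero and has a root with positive real part. Such a system is not stabilisable.

\begin{Lemma}
\label{lem:unstable-open}
The strongly unstable systems form an open set.
\end{Lemma}

\begin{proof}
By Rouch\'e's theorem, the nonzero polynomials having a root with positive real part form an open subset of \(\RR_{\le n}[s]\). It suffices to test matrices \(Y\) with orthonormal columns, and these form a compact set.
\end{proof}

\subsection{Realising the Wronskian}
\label{sec:realisation}

For a polynomial \(P(u)\) of degree at most \(2m\), define
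\[ \widetilde P(s)=(s-1)^{2m}\,P\!\left(\frac{2-s}{s-1}\right). \]

\begin{Lemma}
\label{lem:realisation}
Let \(L\) be admissible, with \(\deg Lu^{m+1}=m+1\). Then there are a system \(\Sigma\) with \(2m\) states and a basis of \(\RR_{<m+2}[u]\) such that
\[ \chi_\Sigma(Y)=\widetilde{P},\qquad P=\Wr_L(f,g), \]
whenever the columns of \(Y\) are the coordinate vectors of \(f\) and \(g\).
\end{Lemma}

\begin{proof}
Let \(\lambda\ne0\) be the coefficient of \(u^{m+1}\) in \(Lu^{m+1}\). For \(f\in\RR_{<m+2}[u]\) set
\[ \phi(f)=f-\lambda^{-1}Lf,\qquad\psi(f)=u^{-1}Lf. \]
Both have degree at most \(m\), and \(\phi(f)\psi(g)-\phi(g)\psi(f)=\Wr_L(f,g)\). In any basis, \(\phi\) and \(\psi\) are the rows of a \(2\times(m+2)\) matrix \(M(u)\) of polynomials of degree at most \(m\). This matrix has rank two at every point, since \(\phi(1)=1\), \(\psi(1)=0\) and \(\psi(u)=1\).

Choose the basis so that \(M(-1)=(I\mid0)\). The polynomial matrix \((s-1)^mM\bigl(\frac{2-s}{s-1}\bigr)\) has degree at most \(m\), and its coefficient of \(s^m\) is \(M(-1)\). So it has the form \((A(s)\mid-B(s))\), where
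\[ A(s)=s^mI+\sum_{i=0}^{m-1}A_is^i,\qquad B(s)=\sum_{i=0}^{m-1}B_is^i. \]
By construction \(\det(AY_1-BY_2)=\widetilde P\). Now take the block companion form
\[
F=\begin{pmatrix}0&\cdots&0&-A_0\\ I&&&-A_1\\ &\ddots&&\vdots\\ &&I&-A_{m-1}\end{pmatrix},\qquad
G=\begin{pmatrix}B_0\\ B_1\\ \vdots\\ B_{m-1}\end{pmatrix},\qquad
H=\begin{pmatrix}0&\cdots&0&I\end{pmatrix}.
\]
Then \(\det(sI-F)=\det A(s)\). The matrix \(R=(I,sI,\ldots,s^{m-1}I)\) satisfies \(R(sI-F)=AH\) and \(RG=B\), and so \(H(sI-F)^{-1}G=A^{-1}B\). Taking a Schur complement gives
\[ \chi_\Sigma(Y)=\det A\cdot\det(Y_1-A^{-1}BY_2)=\widetilde P. \qedhere \]
\end{proof}

\subsection{Systems that cannot be stabilised}
\label{sec:unstabilisable}

\begin{Proposition}
\label{prp:unstable}
If \(m+1\) is not a power of two, then there is a strongly unstable system with \(2m\) states.
\end{Proposition}

\begin{proof}
Let \(L=L_\eps\) be as in Theorem~\ref{thm:gap}. The coefficient of \(u^{m+1}\) in \(Lu^{m+1}\) is a power of \(\eps\), so Lemma~\ref{lem:realisation} applies and gives a system \(\Sigma\). For real \(Y\) of rank two we have \(\chi_\Sigma(Y)=\widetilde P\), where \(P\) is a nonzero real polynomial of degree at most \(2m\) with no term in \(u^{2^e-1}\). In particular \(\widetilde P\ne0\).

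If \(\deg P<2m\), then \(\widetilde P(1)=0\). Suppose that \(\deg P=2m\). A real polynomial with all its roots in the open left half-plane is a product of linear and quadratic factors with positive coefficients, times a constant. All its coefficients are therefore nonzero. As \(2^e-1<2m\), it follows that \(P\) has a root \(z\) with \(\operatorname{Re}z\ge0\). Then \(1+1/(1+z)\) is a root of \(\widetilde P\), and its real part is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:feedback}]
The implication (3)\(\Rightarrow\)(1) is known. Wang \cite{Wa} proved that the generic real system is pole assignable when \(n<mp\). Brockett and Byrnes \cite{BB} proved the same when \(n=mp\) and the degree of \(\Gr(p,m+p)\) is odd. For \(p=2\) this degree is \(C_m\), which is odd when \(m+1\) is a power of two. The implication (1)\(\Rightarrow\)(2) is immediate.

Suppose that (3) fails. By Lemma~\ref{lem:unstable-open}, to show that (2) fails we need only one strongly unstable system with \(n\) states. For \(n=2m\) this is Proposition~\ref{prp:unstable}. For \(n>2m\) the failure of (2) is due to Byrnes and Anderson \cite{BA}, but it can also be seen directly. Apply Lemma~\ref{lem:realisation} to \(L=u\,\partial_u\), so that \(\chi_\Sigma(Y)\ne0\) for every \(Y\) of rank two. Replace \(F\) by \(F\oplus I_{n-2m}\), and extend \(G\) and \(H\) by zeros. This multiplies every \(\chi_\Sigma(Y)\) by \((s-1)^{n-2m}\), so the new system is strongly unstable.
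\end{proof}

\section{Counting real points}
\label{sec:counting}

In this final section we prove Theorem~\ref{thm:count}(2). Throughout, \(d=m+2\), \(\mu=(m,m)\) and \(n=2m\). The case \(m=1\) is trivial, so we assume that \(m\ge2\). We first show that the smallest value allowed by parity occurs when \(C_m\) is odd. We then join the two extremes by a path along which real points disappear at most two at a time.

\subsection{The odd case}
\label{sec:odd}

\begin{Lemma}
\label{lem:one}
If \(m+1\) is a power of two, then there is a nonempty open set of real tuples \(E_\bullet\) for which \(\Omega(E_\bullet)_\mu\) has exactly one real point.
\end{Lemma}

\begin{proof}
Write \(N=m+1=2^e\), and consider the \(2m\) equations
\begin{equation}
\label{eq:odd-system}
q_k=0,\qquad 1\le k\le 2N-1,\quad k\ne N.
\end{equation}
By \eqref{eq:inactive}, they say that \(Q_j=0\) for all \(j<e\). Let \(f,g\) be a real basis of a real solution. By Proposition~\ref{prp:tower}, \(f/g\) is a nonconstant function of \(u^N\). Since \(f\) and \(g\) have degree at most \(N\), they span \(X_0=\langle1,u^N\rangle\).

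To see that \(X_0\) is a simple solution, use the chart
\[ f=1+\sum_{c=1}^{N-1}\alpha_cu^c,\qquad g=u^N+\sum_{c=1}^{N-1}\beta_cu^c. \]
For \(j<e\) the number \(N/2^j\) is even. So by \eqref{eq:Q}, modulo terms of degree two in \(\alpha\) and \(\beta\),
\[ Q_j(f,g)\equiv g^{(0)}_--w^{N/2^j}f^{(0)}_-. \]
Hence \(q_c\equiv\beta_c\) and \(q_{N+c}\equiv-\alpha_c\) for \(0<c<N\). Thus \eqref{eq:odd-system} has exactly one real solution, and that solution is simple.

By Lemmas~\ref{lem:coefficients} and~\ref{lem:open}(2), for small \(\eps>0\) the same is true of the equations \([u^k]D_{L_\eps}=0\) with \(k\) as in \eqref{eq:odd-system}. These express the condition \(\Wr_{L_\eps}(X)\in\CC u^{N-1}\). Applying Lemma~\ref{lem:open}(2) again, we may replace \(u^{N-1}\) by the polynomial \eqref{eq:target} with \(k=N\) and \(\delta\) small. If \(z_1,\ldots,z_n\) are its roots and \(E_i=E_{L_\eps}(z_i)\), then \(\Omega(E_\bullet)_\mu\) has exactly one real point, which is simple. By Lemma~\ref{lem:open}(2) this persists for all nearby real tuples.
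\end{proof}

\subsection{Ramification}
\label{sec:ramification}

Let \(\mathcal P\) be the variety of \(n\)-tuples of subspaces of codimension two in \(V\), and let
\[ \mathcal I=\{(X,E_\bullet)\in\Gr(2,d)\times\mathcal P\mid X\cap E_i\ne0\text{ for all }i\}. \]
The variety \(\mathcal I\) is irreducible, and the projection \(\pi\colon\mathcal I\to\mathcal P\) is proper and generically finite of degree \(C_m\).

If \(X\not\subset E_i\), let \(v_i\) span \(X\cap E_i\), and let \(\xi_i\) be a linear functional with kernel \(X+E_i\). Call a point of \(\mathcal I\) \emph{special} if one of the following holds.
\begin{enumerate}
\item We have \(X\subset E_i\) for some \(i\).
\item There is a set \(S\) of at least two indices such that the \(v_i\) with \(i\in S\) are all proportional and the \(\xi_i\) with \(i\in S\) are linearly dependent.
\end{enumerate}

\begin{Lemma}
\label{lem:conormal}
The special points have codimension at least two in \(\mathcal I\). At any other point \((X,E_\bullet)\) the variety \(\mathcal I\) is smooth, and any nonzero covector at \(E_\bullet\) which annihilates the image of \(d\pi\) determines \(X\).
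\end{Lemma}

\begin{proof}
Fix \(X\). The subspaces \(E_i\) containing \(X\) have codimension three among those meeting \(X\). On the others, the map \(E_i\mapsto([v_i],[\xi_i])\in\PP X\times\PP X^\perp\) is a fibration, because the stabiliser of \(X\) acts transitively on the target. Since \(\dim X^\perp=m\), condition (2) for a given set \(S\) has codimension
\[ (|S|-1)+\max(0,\,m-|S|+1)\ge m\ge2. \]
This proves the first claim.

At a point which is not special, write tangent vectors as maps \(\dot X\colon X\to V/X\) and \(\dot E_i\colon E_i\to V/E_i\). The differential of the \(i\)th equation of \(\mathcal I\) is a nonzero multiple of
\[ \xi_i(\dot Xv_i)-\xi_i(\dot E_iv_i). \]
These differentials are independent, so \(\mathcal I\) is smooth there. They also show that a covector annihilating the image of \(d\pi\) has the form
\[ (c_i\,v_i\otimes\xi_i)_i\in\bigoplus_iE_i\otimes E_i^\perp,\qquad\text{where}\quad\sum_ic_i\,v_i\otimes\xi_i=0\ \text{ in }X\otimes X^\perp. \]
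Such a covector determines the line \(\CC v_i\) for each \(i\) in \(S=\{i\mid c_i\ne0\}\). If the covector is nonzero, then \(|S|\ge2\). If these lines all coincided, then the \(\xi_i\) with \(i\in S\) would be dependent and the point would be special. So the lines span \(X\).
\end{proof}

\subsection{The intermediate values}
\label{sec:intermediate}

\begin{proof}[Proof of Theorem~\ref{thm:count}(2)]
The conditions on \(c\) are necessary, because the non-real points come in conjugate pairs.

For the converse, we remove from \(\mathcal P\) a closed subvariety \(Z\), of codimension at least two and stable under conjugation, so that the following hold over \(\mathcal P\setminus Z\).
\begin{enumerate}
\item There are no special points, and \(\pi\) is finite.
\item The branch divisor \(\mathcal D\) of \(\pi\) is smooth.
\item The reduced preimage of \(\mathcal D\) is \'etale over \(\mathcal D\).
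\end{enumerate}
This is possible by Lemma~\ref{lem:conormal}, the irreducibility of \(\mathcal I\) and generic smoothness. Near any point above \(\mathcal D\setminus Z\), the map \(\pi\) has the local form
\[ (x_1,x_2,\ldots)\mapsto(\pm x_1^{\,l},x_2,\ldots), \]
and at a real point the coordinates can be chosen real. When \(l\ge2\), the image of \(d\pi\) is the tangent space of \(\mathcal D\). By Lemma~\ref{lem:conormal}, each point of \(\mathcal D\setminus Z\) therefore has only one ramified preimage. Above a real point of \(\mathcal D\setminus Z\) that preimage is real. So when a real path crosses \(\mathcal D\) transversally away from \(Z\), the number of real preimages changes by \(0\) or \(\pm2\).

There is a nonempty open set of real tuples with \(C_m\) real preimages, namely a neighbourhood of a tuple of osculating subspaces \cite{EG1,MTV}. There is also a nonempty open set with no real preimage if \(C_m\) is even, by Section~\ref{sec:no-real}, and with exactly one if \(C_m\) is odd, by Lemma~\ref{lem:one}. Choose a point outside \(\mathcal D\cup Z\) in each of the two sets. The real locus of \(\mathcal P\) is a connected manifold, in which the real locus of \(Z\) has codimension at least two. So the two points are joined by a real path that avoids \(Z\) and crosses \(\mathcal D\) transversally, finitely many times. Between the crossings the intersection \(\Omega(E_\bullet)_\mu\) is transverse, and its number of real points takes every value \(c\) with \(0\le c\le C_m\) and \(c\equiv C_m\pmod2\).
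\end{proof}

\end{document}
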